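\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cS}{{\cal S}}
\newcommand{\bM}{{\bf M}}
\newcommand{\sL}{{\sf L}}
\newcommand{\st}{{\sf t}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\End}{{\rm End}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Root-of-unity Symmetry Characterizes the Fusion\\[2mm] Operators of the XXZ Spin Chain of Higher Spin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
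At an $N$th root of unity, the fusion operators of the XXZ chain of spin $\frac{d-1}{2}$, $2\le d\le N$, commute with the $sl_2$-loop algebra in the sectors $S^z\equiv0\pmod N$. We prove the converse for $N\ge3$. Take an irreducible ice-type vertex model with an auxiliary space of any finite dimension, having a pseudovacuum and satisfying an explicit non-resonance condition. No Yang-Baxter relation is assumed. If its transfer matrix commutes in those sectors with two of the four loop-algebra generators, then its weights are those of a product of fused $L$-operators, up to a scalar and a twist. The symmetric models are classified by their vacuum weight and one rational function, the one-particle amplitude.
\end{abstract}

\section{Introduction}

The XXZ spin chain acquires an extra symmetry when the anisotropy $q$ is a root of unity. Deguchi, Fabricius and McCoy \cite{DFM} found that the $N$th divided powers of the quantum-group generators form an $sl_2$-loop algebra, which commutes with the six-vertex transfer matrix in the sectors $S^z\equiv0\pmod N$. The evaluation parameters were studied in \cite{FM,De}. The symmetry was extended to other Lie algebras in \cite{KM}, and to spin $\frac{N-1}{2}$ in \cite{ND}. Roan \cite{R} established it for the transfer matrix and all fusion operators of the spin-$\frac{d-1}{2}$ chain with $2\le d\le N$. Later work has explained the degeneracy through auxiliary transfer matrices and the Onsager algebra \cite{Ko,VOF,MLP,VMY}. In these papers the symmetric operators are taken from a known integrable model. This leaves open which other vertex models have the same symmetry.

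In this paper we show that, under a non-resonance condition, there are none. We start from a single set of Boltzmann weights obeying the ice rule, with no spectral parameter and no algebraic structure on the auxiliary space. We assume that its transfer matrix commutes with the two generators $T^{-(N)}$, $S^{+(N)}$ in the sectors $S^z\equiv0\pmod N$. We conclude that, on the whole state space,
$$
\tau_L=\kappa^L\zeta^{\hat m}\,\st^{(j_1+1)}(s_1)\cdots\st^{(j_\ell+1)}(s_\ell).
$$
Here the $\st^{(j)}$ are the fusion operators of \cite{R}, $\hat m$ is the particle number, and $\zeta^{2N}=1$. The symmetry theorem of \cite{R} thus becomes an equivalence (Theorem \ref{main}). In particular the symmetry forces the model to be Yang-Baxter integrable.

The earlier converse results that we know start from different data. Jimbo \cite{J} obtained $R$-matrices from the intertwining relation between two given representations of a quantum affine algebra. Tarasov \cite{T} classified monodromy matrices at roots of unity, assuming the Yang-Baxter relation. Criteria for integrability in terms of a local conservation law are given in \cite{H,SSI}. The closest in spirit is the theorem of Chatterjee, Pace and Shao \cite{CPS}, that a local fermion Hamiltonian commuting with two generators of the Onsager algebra is quadratic. It concerns Hamiltonians at the free-fermion point. In our problem the generators are non-local, they are $N$th divided powers, and they are conserved only in some sectors. No representation on the auxiliary space is given in advance.

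The proof first constructs such a representation. This step adapts to divided powers the principle that a symmetry of a matrix product operator is implemented on its auxiliary space \cite{PW,GM}. We then let the model act on Bethe wave functions of the half-infinite chain. These are the symmetric rational functions of Borodin \cite{B}, which we handle with the shuffle product of Feigin and Odesskii \cite{FO}. The model turns out to multiply each wave function by $\prod_ir(z_i)$ for a rational function $r$, and the $N$th divided power forces $\prod_kr(\omega^kz)=1$. The zeros and poles of $r$ then determine the fusion operators. They are paired as the strings in general position of Chari and Pressley \cite{CP}.

The paper is arranged as follows. Section \ref{s2} recalls the fusion operators and states the theorem. Section \ref{s3} derives the local form of the symmetry. In section \ref{s4} we determine the action on wave functions and the constraint on $r$. In section \ref{s5} we identify the model with a product of fused $L$-operators, and extend the result to reducible models. Section \ref{s6} contains concluding remarks.

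\section{Vertex Models with the Root-of-unity Symmetry}\label{s2}

We recall the known symmetry in subsection \ref{s21}, state the converse in subsection \ref{s22}, and fix a convenient gauge in subsection \ref{s23}.

\subsection{Fusion operators and loop-algebra generators}\label{s21}

Throughout, $\omega=q^2$ is a primitive $N$th root of unity, $N\ge3$ and $2\le d\le N$. Put
$$
[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad (k)=\frac{1-\omega^k}{1-\omega},\qquad (k)!=(1)(2)\cdots(k),\qquad \rho=q^{d-1},\qquad\sigma=\omega^{1-d}.
$$
The quantum space $V=\C^d$ has the basis $|0\ra,\dots,|d-1\ra$, and
$$
K|n\ra=q^{d-1-2n}|n\ra,\qquad \hat e_-|n\ra=[d-1-n]\,|n+1\ra,\qquad \hat e_+|n+1\ra=[n+1]\,|n\ra .
$$
We label the sites of $V^{\otimes L}$ by $x=0,\dots,L-1$. A configuration $n=(n_x)$ has $|n|=\sum n_x$ particles, and the particle number operator is $\hat m=\frac{L(d-1)}2-S^z$. We write $\Omega$ for the empty configuration and $\delta_x$ for one particle at $x$.

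With $\theta(s)=sq^{-1/2}-s^{-1}q^{1/2}$, the $L$-operator $\sL(s)$ is the $2\times2$ matrix with entries
$$
\sL_{00}|n\ra=\theta(q^ns)|n\ra,\quad \sL_{11}|n\ra=\theta(q^{d-1-n}s)|n\ra,\quad \sL_{01}=(q-q^{-1})\hat e_-,\quad \sL_{10}=(q-q^{-1})\hat e_+ .
$$
Its transfer matrix is $\st(s)$. The fused $L$-operator $\sL^{(j+1)}(s)$ is the subquotient of $\sL(s)\otimes\sL(qs)\otimes\cdots\otimes\sL(q^{j-1}s)$ carried by the symmetric tensors of the auxiliary spaces \cite{KRS,R}. Its transfer matrix is the fusion operator $\st^{(j+1)}(s)$. The fusion operators commute with each other and satisfy
\begin{equation}\label{fus}
\st^{(j+1)}(s)=\st^{(j)}(s)\,\st(q^{j-1}s)-\theta(q^{d+j-2}s)^L\theta(q^{j-2}s)^L\,\st^{(j-1)}(s),\qquad \st^{(0)}=0,\quad\st^{(1)}=1 .
\end{equation}

Let
$$
S^\pm=\sum_x\Big(\prod_{y<x}K_y^{1/2}\Big)\hat e_{\pm,x}\Big(\prod_{y>x}K_y^{-1/2}\Big),
$$
and define $T^\pm$ by the same formula with $K$ inverted. The loop-algebra generators $S^{\pm(N)},T^{\pm(N)}$ are the limits of $(S^\pm)^N/[N]!$ and $(T^\pm)^N/[N]!$ from generic $q$. For $L(d-1)$ even, let ${\cal V}_L\subset V^{\otimes L}$ be the sum of the sectors $S^z\equiv0\pmod N$. We use the following known form of the symmetry: for each of the four generators $G$,
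\begin{equation}\label{known}
\st(s)\,G=q^N\,G\,\st(s)\qquad\mbox{on }{\cal V}_L .
\end{equation}
For $q^N=1$ this is \cite[Sect.~4.2]{R}. For either sign of $q^N$ it is \cite[(4.21)--(4.24)]{De}. The derivation there uses only the ABCD-algebra and the leading coefficients of the monodromy matrix, so it holds for every $d$.

\subsection{General vertex models and the main theorem}\label{s22}

A {\it vertex model} $M$ consists of a finite-dimensional graded space $W=\bigoplus_{c\ge0}W_c$ and operators $M_{ab}\in\End W$, $0\le a,b<d$, with $M_{ab}W_c\subset W_{c+b-a}$. The last condition is the ice rule. We call $c$ the charge, and write $\hat c$ for the charge operator. The monodromy matrix $\bM:V^{\otimes L}\otimes W\to W\otimes V^{\otimes L}$ and the transfer matrix are given by
$$
\la n|\bM|n'\ra=M(n,n'):=M_{n_0n_0'}M_{n_1n'_1}\cdots M_{n_{L-1}n'_{L-1}},\qquad \tau_L={\rm tr}_W\,\bM .
$$
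For example, $\sL(s)$ is a vertex model with $M_{ab}=(\la a|\sL_{ik}|b\ra)_{i,k}$. The product of two models is $(M\otimes M')_{ab}=\sum_eM_{ae}\otimes M'_{eb}$, and its transfer matrix is $\tau_L\tau'_L$. An isomorphism of models is a charge-preserving similarity. A model is {\it irreducible} if the $M_{ab}$ have no common invariant subspace other than $0$ and $W$.

We call $M$ {\it non-resonant} if it satisfies the following two conditions.
\begin{itemize}
\item[(R1)] $W_0$ is spanned by one vector $|o\ra$, with dual covector $\la o|$, and the weights $\lambda=\la o|M_{00}|o\ra$ and $\mu=\la o|M_{11}|o\ra$ are non-zero.
\item[(R2)] $[j]M_{00}-[j+1-d]\lambda$ is invertible on $W_1$ for $j=1,\dots,N-1$.
\end{itemize}
Once $\dim W_0=1$, these conditions only say that finitely many polynomials in the weights do not vanish. The {\it one-particle amplitude} of $M$ is the rational function
\begin{equation}\label{r}
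r(z)=\lambda^{-1}\Big(\mu+w\,\la o|M_{10}(\rho\lambda-wM_{00})^{-1}M_{01}|o\ra\Big),\qquad w=w(z)=\frac{1-z}{1-\sigma z},
\end{equation}
where the inverse is taken on $W_1$. Since $\rho/w(\omega^j)=[j+1-d]/[j]$, the function $r$ of a non-resonant model has no pole at an $N$th root of unity.

For $\sL(s)$, put $\beta=q/s^2$. Then $\lambda^2=(1-\beta)^2/\beta$ and $\mu/\lambda=(\omega-\beta)/(q(1-\beta))$, and $M_{00}$ acts on $W_1$ as $\rho\lambda/w(\beta)$. So $\sL(s)$ is non-resonant exactly when $\beta^N\ne1$. Substituting in (\ref{r}) gives
\begin{equation}\label{rL}
r(z)=q\,\frac{z-\omega^{-1}\beta}{z-\beta}.
\end{equation}

\begin{thm}\label{main}
For an irreducible non-resonant vertex model $M$, the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] For every $L$ divisible by $2N$, $\tau_L$ commutes on ${\cal V}_L$ with $T^{-(N)}$ and $S^{+(N)}$.
\item[{\rm(ii)}] For every $L$ with $L(d-1)$ even, $\tau_L$ commutes on ${\cal V}_L$ with the whole $sl_2$-loop algebra.
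\item[{\rm(iii)}] $M$ is isomorphic to the model with weights
\begin{equation}\label{prod}
\kappa\,\zeta^b\Big(\sL^{(j_1+1)}(s_1)\otimes\cdots\otimes\sL^{(j_\ell+1)}(s_\ell)\Big)_{ab},
\end{equation}
for some $\ell\ge0$, $1\le j_i\le N-1$, $\kappa\ne0$, $(q/s_i^2)^N\neq1$ and $(\zeta q^{j_1+\cdots+j_\ell})^N=1$.
\end{itemize}
In this case $\dim W=\prod(j_i+1)$, and $\tau_L=\kappa^L\zeta^{\hat m}\prod_i\st^{(j_i+1)}(s_i)$ on $V^{\otimes L}$ for every $L$.

The map $M\mapsto(\lambda,r)$ is a bijection from the isomorphism classes of these models onto the pairs in which $\lambda\ne0$ and $r$ is a rational function, without poles at $N$th roots of unity, satisfying
\begin{equation}\label{orbit}
r(z)\,r(\omega z)\cdots r(\omega^{N-1}z)=1 .
\end{equation}
\end{thm}

The implication (iii)$\Rightarrow$(ii) follows from (\ref{fus}) and (\ref{known}), because each generator changes $\hat m$ by $\pm N$. The implication (ii)$\Rightarrow$(i) is trivial. The rest is proved in subsection \ref{s52}. We shall use the following test for irreducibility.

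\begin{lem}\label{irr}
A model with $\dim W_0=1$ is irreducible if and only if $|o\ra$ generates $W$ and $\la o|$ generates $W^*$ under the $M_{ab}$.
\end{lem}
\pf Necessity is clear. For the converse, note that conjugation by $\gamma^{\hat c}$, $\gamma\in\C^*$, only rescales each $M_{ab}$. Hence the socle of $W$ and the commutant of the $M_{ab}$ are graded. The socle is not annihilated by $\la o|$, so it contains $|o\ra$ and equals $W$. An element of the commutant of non-zero degree kills $|o\ra$ or $\la o|$, and so vanishes. An element of degree zero is a scalar on $|o\ra$, hence on $W$. Thus $W$ is semisimple with scalar commutant. \qed

\subsection{Normal form}\label{s23}

Rescale the basis of $V$, and normalize $f\propto K^{-1/2}\hat e_-$ and $e\propto\hat e_+K^{1/2}$, so that
$$
f|n\ra=(n+1)\,|n+1\ra,\qquad e|n+1\ra=(\omega^{-n}-\sigma)\,|n\ra\qquad(0\le n\le d-2).
$$
This is possible because $(n+1)(\omega^{-n}-\sigma)$ is a constant multiple of $[n+1][d-1-n]$. Next conjugate all operators on $V^{\otimes L}$ by $\rho^{\sum_xxn_x}$. Up to non-zero factors depending only on $\hat m$ and $L$, the operators $T^-$ and $S^+$ become
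\begin{equation}\label{FE}
F=\sum_xF_x,\quad F_x=\omega^{n_{<x}}f_x,\qquad\quad E=\sum_xE_x,\quad E_x=\omega^{-n_{<x}}e_x,
\end{equation}
where $n_{<x}=\sum_{y<x}n_y$.

The same conjugation replaces $M_{ab}$ at site $x$ by $\rho^{-x\hat c}M_{ab}\rho^{x\hat c}$. If $2N$ divides $L$, then $\rho^L=1$, and $\tau_L$ becomes the transfer matrix of the model $\rho^{-\hat c}M_{ab}$. We call $\lambda^{-1}\rho^{-\hat c}M_{ab}$ the {\it normal form} of $M$. Passing to the normal form respects products and isomorphisms, and by Lemma \ref{irr} it respects irreducibility.

In sections \ref{s3} and \ref{s4} all models are in normal form. Thus $M_{00}|o\ra=|o\ra$, and (R2) implies that $1-w(\omega^j)M_{00}$ is invertible on $W_1$ for $0\le j\le d-2$.

Let $G$ denote $F$ or $E$, with $\eta=1$ or $\eta=-1$ respectively, and put $G^{(k)}=G^k/(k)!$. For $k=N$ this means the limit from generic $q$. On a chain cut into two parts, the $q$-binomial theorem gives
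\begin{equation}\label{cop}
G^{(k)}=\sum_{i=0}^kG^{(k-i)}\omega^{\eta i\hat m}\otimes G^{(i)}\qquad(0\le k\le N).
\end{equation}
Condition (i) now says that $\tau_L$ commutes with $F^{(N)}$ and $E^{(N)}$ on the states with $\hat m\equiv0\pmod N$, for all $L$ divisible by $2N$.

\section{Local Form of the Root-of-unity Symmetry}\label{s3}

In this section we pass from the periodic chain to intertwining relations for the monodromy matrix. We first regard $M$ as a representation of a free algebra.

\subsection{The algebra of words}

Let $\cF$ be the free algebra on the $d^2$ letters $(a,b)$. A word of length $L$ is a pair of configurations $u=(n,n')$, and $u\mapsto M(u)$ is a representation of $\cF$. Put $m(u)=|n'|$, and grade $\cF$ by the pair $(L\bmod 2N,\ m(u)\bmod N)$. Write $\cF_0$ for the part of degree zero. The characters of the grading group define the {\it twists} of $M$, with weights $\zeta_1\zeta_2^bM_{ab}$, where $\zeta_1^{2N}=\zeta_2^N=1$. Let $\cJ$ be the common kernel of all the twists. It is a graded ideal.

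\begin{lem}\label{dens}
Let $M$ be irreducible and satisfy {\rm(R1)}. Then $\cF/\cJ$ is semisimple, and $M$ maps each homogeneous component of $\cF$ onto $\End W$.
\end{lem}
\pf Consider an invertible intertwiner between two twists. Its conjugates by $\gamma^{\hat c}$ are intertwiners too, so by Schur's lemma it is homogeneous. Being invertible, it has degree zero and preserves $W_0$. Comparing $M_{00}$ and $M_{11}$ on $W_0$ shows that the two twists coincide.

The twists are therefore pairwise non-isomorphic irreducible representations. By the density theorem, $\cF/\cJ$ is the direct sum of one copy of $\End W$ for each twist. Fourier transformation on the grading group gives the second statement. \qed

\subsection{Intertwining relations}

Suppose $W$ carries operators $F_W,E_W$ of degrees $1,-1$. We can then treat $W$ as an extra site, with $\hat c$ as its particle number, and (\ref{FE}) defines $F$ and $E$ on $W\otimes V^{\otimes L}$ and on $V^{\otimes L}\otimes W$. Given also an operator $E_W^{(N)}$ of degree $-N$, formula (\ref{cop}) defines $E^{(N)}$ on these spaces.

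\begin{prop}\label{local}
Let $M$ be irreducible and satisfy {\rm(R1)} and {\rm(i)}. After replacing $M_{ab}$ by $\zeta^bM_{ab}$ for a suitable $N$th root of unity $\zeta$, there are operators $F_W,E_W,E_W^{(N)}$ such that, for all $L$,
\begin{equation}\label{int}
F\,\bM=\bM\,F,\qquad E\,\bM=\bM\,E,\qquad E^{(N)}\bM=\bM\,E^{(N)} .
\end{equation}
\end{prop}
\pf Let $G$ be $F$ or $E$, acting on $V^{\otimes L}$. For a word $u=(n,n')$ define elements of $\End W$ by
$$
P_k(u)=\la n|\bM G^{(k)}|n'\ra,\qquad Q_k(u)=\omega^{\eta k\hat c}\,\la n|G^{(k)}\bM|n'\ra .
$$
Introduce variables $\xi,{\sf k}$ with $\xi^{N+1}=0$, ${\sf k}^N=1$ and ${\sf k}\xi=\omega^\eta\xi{\sf k}$. Put
$$
P(u)=\sum_{k=0}^NP_k(u)\,\xi^k\,{\sf k}^{m(u)},\qquad Q(u)=\sum_{k=0}^NQ_k(u)\,\xi^k\,{\sf k}^{m(u)} .
$$
By (\ref{cop}), $P$ is an algebra homomorphism. So is $Q$, because the ice rule gives $\omega^{|n|}M(n,n')=\omega^{|n'|}\omega^{-\hat c}M(n,n')\omega^{\hat c}$. We have $P_0=Q_0=M$, and condition (i) reads
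\begin{equation}\label{trace}
\tr P_N(u)=\tr Q_N(u)\qquad(u\in\cF_0).
\end{equation}

{\it Step 1: the first power.} Take homogeneous $u_1,\dots,u_N\in\cJ$, and homogeneous $u_i'\in\cF$ of the opposite degrees. Then $P(u_iu_i')=P_1(u_i)M(u_i')\,\xi+O(\xi^2)$, and likewise for $Q$. Applying (\ref{trace}) to $u_1u_1'\cdots u_Nu_N'$ gives
$$
\tr\prod_{i=1}^NP_1(u_i)M(u_i')=\tr\prod_{i=1}^NQ_1(u_i)M(u_i') .
$$
By Lemma \ref{dens} the matrices $M(u_i')$ are arbitrary. Hence $\bigotimes_iP_1(u_i)=\bigotimes_iQ_1(u_i)$. It follows that $Q_1=\zeta P_1$ on $\cJ$, for some $\zeta$ with $\zeta^N=1$.

The map $\Delta=Q_1-\zeta P_1$ satisfies
$$
\Delta(uu')=\Delta(u)M(u')+\omega^{\eta m(u)}M(u)\Delta(u'),
$$
and it vanishes on $\cJ$. So it is a derivation of the semisimple algebra $\cF/\cJ$ into a bimodule, and is therefore inner:
$$
\Delta(u)=\omega^{\eta m(u)}M(u)G_W-G_WM(u).
$$
Taking a homogeneous part, we may assume that $G_W$ has degree $\eta$. The last relation says that
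\begin{equation}\label{zeta}
(G_W+\omega^{\eta\hat c}G)\,\bM=\bM\,(\zeta G+\omega^{\eta\hat m}G_W).
\end{equation}

For $G=F$, replacing $M_{ab}$ by $\zeta^bM_{ab}$ turns (\ref{zeta}) into $F\bM=\bM F$, and preserves the hypotheses. After this replacement, let $\zeta'$ be the constant in (\ref{zeta}) for $G=E$. Take $L=1$ and apply $EF\bM$ to the vacuum of $V\otimes W$. Computing this in two ways gives
$$
\la o|E_WF_W|o\ra+(1-\sigma)=\zeta'(1-\sigma)+\la o|E_WF_W|o\ra .
$$
Since $\sigma\ne1$, we get $\zeta'=1$, that is, $E\bM=\bM E$.

{\it Step 2: the $N$th power.} Take $G=E$ and put $U=\sum_{k<N}\xi^kE_W^k/(k)!$. For $k<N$, the coefficient of $\xi^k{\sf k}^{m(u)}$ in $UQ(u)-P(u)U$ is, by (\ref{cop}), a matrix element of $E^{(k)}\bM-\bM E^{(k)}$. It vanishes by Step 1. Therefore
$$
UQ(u)-P(u)U=\Delta'(u)\,\xi^N{\sf k}^{m(u)},\qquad\Delta'(uu')=\Delta'(u)M(u')+M(u)\Delta'(u').
$$
For $u\in\cF_0$ the variable ${\sf k}$ drops out, and $UQ(u)U^{-1}-P(u)=\Delta'(u)\xi^N$. Taking the trace and using (\ref{trace}), we obtain $\tr\Delta'(u)=0$.

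Now let $u\in\cJ$ be homogeneous, and let $u'$ have the opposite degree. Then $\tr\Delta'(u)M(u')=\tr\Delta'(uu')=0$, so $\Delta'(u)=0$ by Lemma \ref{dens}. Thus $\Delta'$ is inner: $\Delta'(u)=M(u)Y-YM(u)$, with $Y$ of degree $-N$. Hence $U+Y\xi^N$ intertwines $Q$ and $P$. The coefficient of $\xi^N$ in this relation is the last identity of (\ref{int}), with $E_W^{(N)}=Y$. \qed

We shall combine $F$ and $E$ into one operator. On any chain of graded sites, $E_yF_x=\omega^{-1}F_xE_y$ for $x<y$, and $F_xE_y=\omega^{-1}E_yF_x$ for $x>y$. Since $N\ge3$, we may define
\begin{equation}\label{J}
J=\frac{FE-\omega^{-1}EF-{\rm const}}{1-\omega^{-2}}=\sum_{x<y}F_xE_y+\sum_xJ_x ,
\end{equation}
where the constant is chosen so that each one-site operator $J_x$ kills the vacuum. On a site $V$ one finds $J_x=\omega^{1-n_x}(n_x)$. We write $J_W$ for the one-site operator on $W$. The relations (\ref{int}) imply $J\bM=\bM J$.

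\section{Bethe Wave Functions and the One-particle Amplitude}\label{s4}

We now work on the half-infinite chain $x\ge0$ with finitely many particles. Subsection \ref{s41} collects the facts we need about wave functions. In subsection \ref{s42} we find how a symmetric model acts on them, and in subsection \ref{s43} we derive (\ref{orbit}).

\subsection{Shuffle product and wave functions}\label{s41}

For symmetric rational functions $X,Y$ in $k$ and $k'$ variables, define
$$
(X*Y)(z_1,\dots,z_{k+k'})=\sum_{I\sqcup I'}X(z_I)\,Y(z_{I'})\prod_{i\in I,\ i'\in I'}\frac{z_i-\omega z_{i'}}{z_i-z_{i'}},
$$
where the sum is over splittings with $|I|=k$. This product is associative. It has no poles on the diagonals, by symmetry. For a function $h$ of one variable we write
$$
h\cdot X=\prod_ih(z_i)\,X .
$$
This operation is multiplicative for $*$. Multiplication by $p=\sum_iz_i^{-1}$ is a derivation of $*$. For every function $h$ of one variable,
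\begin{equation}\label{sh}
h^{*k}=(k)!\prod_{i=1}^kh(z_i),\qquad h*(h/z)=\omega^{-1}(h/z)*h .
\end{equation}
The first identity is \cite[III (1.4)]{Mac}. The second follows from $1*z^{-1}=z_1^{-1}+z_2^{-1}$ and $z^{-1}*1=\omega(z_1^{-1}+z_2^{-1})$.

Put $\varphi_x=w^x/(1-\sigma z)$ and $\psi_x=w^x/z$. The wave function of a configuration $n$ is
$$
X_n=\cdots*\varphi_2^{*n_2}*\varphi_1^{*n_1}*\varphi_0^{*n_0} .
$$
Up to normalization these are the functions of \cite{B}. We extend $\la n|\mapsto X_n$ linearly to covectors. Infinite combinations will occur, with coefficients growing at most exponentially in the position of the last particle. They converge absolutely when the $z_i$ are distinct and all $|w(z_i)|$ are small, and all series are understood in that region.

\begin{lem}\label{pieri}
We have $X_{\la n|E}=X_n*\psi_0$ and $X_{\la n|J}=pX_n$. Moreover $X_{\la\Omega|E^{(k)}}=(z_1\cdots z_k)^{-1}$ for $k\le N$.
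\end{lem}
\pf From $\varphi_x/z=\psi_x+\sigma\varphi_x=\psi_{x+1}+\varphi_x$ and (\ref{sh}) we obtain
\begin{align}
\varphi_x^{*k}*\psi_x&=\omega^{-k}\,\psi_{x+1}*\varphi_x^{*k}+(\omega^{-k}-\sigma)\,\varphi_x^{*(k+1)},\label{p1}\\
p\,\varphi_x^{*k}&=\omega^{1-k}(k)\,\big(\varphi_x^{*k}+\psi_{x+1}*\varphi_x^{*(k-1)}\big).\label{p2}
\end{align}
The last term of (\ref{p1}) vanishes for $k=d-1$, so no site acquires $d$ particles. Iterating (\ref{p1}) gives
$$
X_n*\psi_0=\sum_y\omega^{-n_{<y}}(\omega^{-n_y}-\sigma)X_{n+\delta_y}=X_{\la n|E}.
$$
Applying (\ref{p2}) at each site, and then (\ref{p1}), gives
$$
pX_n=\sum_x\omega^{1-n_x}(n_x)\Big(X_n+\sum_{y>x}\omega^{-n_{x+1}-\cdots-n_{y-1}}(\omega^{-n_y}-\sigma)X_{n-\delta_x+\delta_y}\Big).
$$
These coefficients are the matrix elements of (\ref{J}).

Finally $X_{\la\Omega|E^k}=\psi_0^{*k}=(k)!/(z_1\cdots z_k)$. This calculation is valid for all $\omega$, with $\sigma=\omega^{1-d}$, and the series converge locally uniformly in $\omega$. So we may divide by $(k)!$ and pass to the root of unity, also for $k=N$. \qed

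A {\it complete string} is a set $\{z,\omega z,\dots,\omega^{N-1}z\}$. Let $\cS$ be the class of symmetric functions of the form $Z=A/\prod_iD(z_i)$, with polynomials $A$ and $D$, such that $A$ vanishes whenever $N$ of the variables form a complete string. If a complete string is divided between $I$ and $I'$, then one factor $z_i-\omega z_{i'}$ vanishes. Hence $\cS$ is closed under $*$. It is also closed under $Z\mapsto h\cdot Z$, and it contains every $X_n$.

\begin{lem}\label{peel}
Let $\alpha\ne0$, $1\le j\le N-1$ and $\Sigma=\{\alpha,\omega\alpha,\dots,\omega^{j-1}\alpha\}$. Let $h,\chi$ be non-zero rational functions without poles on $\Sigma$, such that $h(\alpha)=0$ and $\chi$ has no zero on $\Sigma$. Let
$$
Z=\sum_{b=0}^j(h\cdot Z_b)*\chi^{*b},
$$
where the $Z_b$ are symmetric rational functions with no pole along $z_1=\gamma$ for $\gamma\in\Sigma$. If $Z=0$, then all $Z_b=0$. If $Z\in\cS$, then all $Z_b\in\cS$.
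\end{lem}
\pf Let $b$ be the largest index with $Z_b\ne0$. Put successively $z_1=\alpha$, $z_2=\omega\alpha,\dots,z_b=\omega^{b-1}\alpha$. The first substitution kills the terms in which $z_1$ belongs to the left factor, since $h(\alpha)=0$. Each later substitution kills the remaining terms in which $z_i$ belongs to the left factor, through $z_i-\omega z_{i-1}$. What is left is
$$
(b)!\prod_{i=1}^b\chi(\omega^{i-1}\alpha)\ \prod_{i>b}h(z_i)\frac{z_i-\omega^b\alpha}{z_i-\alpha}\ Z_b(z_{b+1},z_{b+2},\dots).
$$
This is non-zero, which proves the first claim. If $Z\in\cS$, it shows that $Z_b\in\cS$. We then subtract the $b$th term from $Z$ and repeat. \qed

\subsection{Action of a symmetric model on wave functions}\label{s42}

Let $M$ be non-resonant. For $v\in W_c^*$ and a configuration $n$, define functions of $c+|n|$ variables by
$$
X_{v,n}=\sum_{n'}v\,M_{n_0n'_0}M_{n_1n_1'}\cdots|o\ra\ X_{n'},\qquad X_v=X_{v,\Omega}.
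$$
The matrix product stabilizes because $M_{00}|o\ra=|o\ra$. We abbreviate $v=\la o|$ to $o$ in subscripts. Summing a geometric series and comparing with (\ref{r}) gives
\begin{equation}\label{one}
X_{o,\delta_y}=r\,\varphi_y .
\end{equation}

Cut the chain before the site $y$. Write $n^-$ for the part of $n$ on $[0,y)$, and $n^+$ for the rest, shifted back by $y$. Then
\begin{equation}\label{cut}
X_{v,n}=\sum_{n'\ {\rm on}\ [0,y)}\big(w^y\cdot X_{vM(n^-,n'),\,n^+}\big)*X_{n'} .
\end{equation}

\begin{lem}\label{poles}
Each $X_{v,n}$ is rational. It has no pole along $z_1=\omega^j$ for $0\le j\le d-2$, and its pole along $z_1=0$ has order at most $\dim W_1$.
\end{lem}
\pf By (\ref{cut}) it suffices to treat $X_v$. Put $\varpi=\prod_iw(z_i)$. Formula (\ref{cut}) with $y=1$ gives
$$
X_v-\varpi X_{vM_{00}}=\sum_{b\ge1}(w\cdot X_{vM_{0b}})*\varphi_0^{*b}.
$$
The covectors on the right have charge less than $c$. So $X_v$ is obtained from functions of lower charge by inverting $1-\varpi M_{00}$ on $W_c^*$. For $c=1$ the claims follow from (R2). For $c\ge2$, $\det(1-\varpi M_{00})$ equals $1$ at $z_2=1$. It therefore does not vanish identically on any of the hyperplanes in question, and the inversion adds no pole along them. \qed

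\begin{prop}\label{mult}
If a non-resonant model satisfies $F\bM=\bM F$ and $E\bM=\bM E$ for some $F_W,E_W$, then
\begin{equation}\label{P}
X_{v,n}=(r\cdot X_n)*X_v\qquad\mbox{for all $v$ and $n$}.
\end{equation}
\end{prop}
\pf On $V^{\otimes L}\otimes|o\ra$ the operator $J$ acts as it does on $V^{\otimes L}$, because $E_W$ and $J_W$ kill $|o\ra$. So $J\bM=\bM J$ and Lemma \ref{pieri} give
\begin{equation}\label{pJ}
pX_{v,n}=X_{vJ_W,\,n}+X_{v,\,\la n|J}+\omega^{1-c}X_{vF_W,\,\la n|E}\qquad(v\in W_c^*).
\end{equation}
Here the passage to infinite $L$ is harmless: since $M_{a0}|o\ra=0$ for $a>0$, a configuration reaching beyond the last particle of $n'$ does not contribute to the coefficient of $X_{n'}$.

Let $Y_{v,n}$ be the right side of (\ref{P}), and put $\Phi_{v,n}=X_{v,n}-Y_{v,n}$. We prove $\Phi_{v,n}=0$ by induction on $m=c+|n|$. It is trivial for $n=\Omega$, and for $m=1$ it follows from (\ref{one}). Let $m\ge2$.

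Suppose $n\ne\Omega$, so that $c<m$. The induction hypothesis and (\ref{pJ}) give
$$
pX_v=X_{vJ_W}+\omega^{1-c}(r\psi_0)*X_{vF_W}.
$$
Since $p$ is a derivation, Lemma \ref{pieri} shows that $Y_{v,n}$ satisfies (\ref{pJ}) as well. Hence $\Phi_{v,n}$ satisfies (\ref{pJ}).

Choose $L$ beyond the support of $n$. Apart from finitely many terms, the right side of (\ref{pJ}) for $\Phi_{v,n}$ is a finite linear combination of series
$$
\sum_{y\ge L}\Phi_{v',\,n''+\delta_y},
$$
where $n''$ lies in $[0,L)$ and the pair $(v',n'')$ has $m-1$ particles. By induction, $Y_{v',n''+\delta_y}=(r\varphi_y)*X_{v',n''}$. Expand both $X_{v',n''}$ and $X_{v',n''+\delta_y}$ by (\ref{cut}), cutting before $y$. The difference is
$$
\Phi_{v',n''+\delta_y}=\sum_{n'}\big(w^y\cdot\Phi_{v'M(n'',n'),\,\delta_0}\big)*X_{n'} .
$$
The terms with $n'\ne\Omega$ vanish by induction. The term $n'=\Omega$ equals $\varpi^y\,\Phi_{v''M_{00}^{y-L},\,\delta_0}$, for a covector $v''$ independent of $y$. So the series over $y$ is geometric, and its sum is a finite combination of $\Phi$'s with coefficients in the field $\C(\varpi)$.

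Let ${\cal R}$ be the $\C(\varpi)$-span of all the $\Phi_{v,n}$ with $m$ particles. We have shown that $p\,{\cal R}\subset{\cal R}$. Because $m\ge2$ and $w(0)=1$, a non-zero rational function of $\varpi$ has neither a zero nor a pole along $z_1=0$. By Lemma \ref{poles}, the orders of the poles of elements of ${\cal R}$ along $z_1=0$ are therefore bounded. But $p$ has a pole there. Hence ${\cal R}=0$. \qed

\subsection{Complete strings and uniqueness}\label{s43}

The case $y=1$ of (\ref{cut}) reads
\begin{equation}\label{first}
X_{v,n}=\sum_{b=0}^{d-1}\big(w\cdot X_{vM_{n_0b},\,n^+}\big)*\varphi_0^{*b}.
\end{equation}
By Lemma \ref{poles}, we can apply Lemma \ref{peel} to it with $\alpha=1$, $j=d-1$, $h=w$ and $\chi=\varphi_0$. This has two consequences.

\begin{prop}\label{string}
Let $M$ be irreducible and non-resonant, and let it satisfy $(\ref{int})$. Then $r$ satisfies $(\ref{orbit})$.
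\end{prop}
\pf Consider the covectors $v$ such that $X_{v,n}\in\cS$ for every $n$. By (\ref{P}), $\la o|$ is one of them. By (\ref{first}) and Lemma \ref{peel}, if $v$ is one of them then so is each $vM_{ab}$. Irreducibility gives $X_v\in\cS$ for all homogeneous $v$.

Take the matrix element of $E^{(N)}\bM=\bM E^{(N)}$ between $\la o|\otimes\la\Omega|$ on the left and $|o\ra$ on the right. On the right side only $\la\Omega|E^{(N)}$ remains, since every $E_W^{(k)}$ with $k\ge1$ kills $|o\ra$. On the left side, (\ref{cop}) gives
$$
\sum_{k=0}^Nv_k\otimes\la\Omega|E^{(N-k)},\qquad v_k\in W_k^*,\quad v_0=\la o| .
$$
Put $\Psi_k=(z_1\cdots z_k)^{-1}$ and pass to wave functions. By (\ref{P}) and Lemma \ref{pieri},
$$
r\cdot\Psi_N+\sum_{k=1}^N(r\cdot\Psi_{N-k})*X_{v_k}=\Psi_N .
$$
Every term of the sum belongs to $\cS$, and so vanishes on a generic complete string. The function $\Psi_N$ does not vanish there. This gives (\ref{orbit}). \qed

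\begin{prop}\label{unique}
Two irreducible non-resonant models in normal form which satisfy $(\ref{P})$ with the same $r$ are isomorphic.
\end{prop}
\pf Let the models be $M$ and $\widetilde M$. For a word $u$, put
$$
Z_{u,n}=X_{\la o|M(u),\,n}-\widetilde X_{\la o|\widetilde M(u),\,n}.
$$
For the empty word this is $r\cdot X_n-r\cdot X_n=0$. By (\ref{first}), Lemma \ref{peel} and induction on the length, $Z_{u,n}=0$ for all $u$ and $n$. Taking $n=\Omega$ and $u$ of total charge zero gives $\la o|M(u)|o\ra=\la o|\widetilde M(u)|o\ra$. For the other words both sides vanish by the ice rule.

In both models $|o\ra$ generates the space and $\la o|$ generates its dual. So $M(u)|o\ra\mapsto\widetilde M(u)|o\ra$ is a well-defined isomorphism, and it preserves the charge. \qed

\section{Identification with the Fusion Operators}\label{s5}

It remains to realize every solution of (\ref{orbit}) by an irreducible product of fused $L$-operators. Irreducibility here refers to the $d^2$ matrices $M_{ab}$ at one fixed value of the spectral parameters, and we prove it directly.

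\subsection{Products of fused $L$-operators}\label{s51}

Call a model {\it multiplicative} if it is non-resonant and its normal form satisfies (\ref{P}). This property is unchanged by $M_{ab}\mapsto\kappa\zeta^bM_{ab}$ with $\kappa\zeta\ne0$, which multiplies $r$ by $\zeta$. It passes to every graded subquotient containing $|o\ra$, since the functions $X_{v,n}$ are then among those of the original model.

It also passes to products. On the charge-one space of $M'\otimes M''$, the weight with $a=b=0$ is block triangular, so (R2) holds. Applying (\ref{P}) to one row after the other gives (\ref{P}) for the product, with
\begin{equation}\label{stack}
r=r'r'',\qquad X_{v'\otimes v''}=(r''\cdot X'_{v'})*X''_{v''}.
\end{equation}

Let $\beta=q/s^2$ with $\beta^N\neq1$. The model $q^b\sL(s)_{ab}$ is irreducible and non-resonant, and it satisfies (i) by (\ref{known}). So $\sL(s)$ is multiplicative, by Propositions \ref{local} and \ref{mult}. Hence $\sL^{(j+1)}(s)$ is multiplicative, and (\ref{rL}) gives its amplitude:
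\begin{equation}\label{rj}
r(z)=q^j\,\frac{z-\alpha}{z-\beta},\qquad\alpha=\omega^{-j}\beta .
\end{equation}

\begin{lem}\label{row}
Let $M$ be multiplicative with amplitude $(\ref{rj})$, where $1\le j\le N-1$ and $\beta^N\ne1$. Suppose that $\dim W_k=1$ for $0\le k\le j$. Then for such $k$ and $0\ne v\in W_k^*$, the function $X_v$ is a non-zero multiple of $\prod_{i=1}^k(z_i-\beta)^{-1}$.
\end{lem}
\pf We use induction on $k$. For $0\neq v\in W_{k-1}^*$, formulas (\ref{P}) and (\ref{first}) with $n=\delta_0$ give
$$
w\cdot X_{vM_{10}}=(r\varphi_0)*X_v-\sum_{b\ge1}(w\cdot X_{vM_{1b}})*\varphi_0^{*b}.
$$
Multiply by $\prod_i(z_i-\beta)(1-\sigma z_i)$. By induction, each term on the right becomes a polynomial of degree at most one in each variable. The left side becomes $\prod_i(1-z_i)(z_i-\beta)\,X_{vM_{10}}$. Since $X_{vM_{10}}$ has no pole along $z_i=1$, it equals $C\prod_i(z_i-\beta)^{-1}$ for a constant $C$.

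To see that $C\ne0$, evaluate the polynomials at $z_i=\omega^{1-i}\beta$. In a term with $b\ge1$, either $z_1$ lies in the right factor, or some $z_i$ lies in the left factor and $z_{i+1}$ in the right one. The term vanishes in both cases, through $z_1-\beta$ or $z_i-\omega z_{i+1}$. In $(r\varphi_0)*X_v$ only the splitting $I=\{k\}$ survives. It contributes a non-zero multiple of
$$
(z_k-\alpha)\prod_{i<k}(1-\sigma z_i)\frac{z_k-\omega z_i}{z_k-z_i}.
$$
This is non-zero, because $k\le j\le N-1$ and $\beta^N\ne1$. \qed

\begin{prop}\label{prodirr}
For $i=1,\dots,\ell$, let $\beta_i=q/s_i^2=\omega^{j_i}\alpha_i$, with $1\le j_i\le N-1$ and $\beta_i^N\ne1$. Suppose that, whenever $i<k$,
\begin{equation}\label{gp}
\beta_i\notin\{\alpha_k,\omega\alpha_k,\dots,\omega^{j_k-1}\alpha_k\},\qquad \alpha_i\notin\{\beta_k,\omega^{-1}\beta_k,\dots,\omega^{1-j_k}\beta_k\}.
\end{equation}
Then $\sL^{(j_1+1)}(s_1)\otimes\cdots\otimes\sL^{(j_\ell+1)}(s_\ell)$ is irreducible.
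\end{prop}
\pf We verify the two conditions of Lemma \ref{irr}. Let $r_i$ be the amplitude of the $i$th factor, and put $\chi_i=(z-\beta_i)^{-1}$. By (\ref{stack}), (\ref{sh}) and Lemma \ref{row}, the product basis of $W^*$ has, up to non-zero scalars, the wave functions
\begin{equation}\label{basis}
(r_2\cdots r_\ell\,\chi_1)^{*k_1}*(r_3\cdots r_\ell\,\chi_2)^{*k_2}*\cdots*\chi_\ell^{*k_\ell},\qquad0\le k_i\le j_i .
\end{equation}
These are linearly independent, by induction on $\ell$. Indeed, apply Lemma \ref{peel} with $\alpha=\alpha_\ell$, $j=j_\ell$, $h=r_\ell$ and $\chi=\chi_\ell$. The functions for the first $\ell-1$ factors have poles only at the $\beta_i$ with $i<\ell$, and these avoid $\Sigma$ by the first condition in (\ref{gp}). So $v\mapsto X_v$ is injective. A covector which kills the submodule generated by $|o\ra$ has $X_v=0$. Hence $|o\ra$ generates $W$.

For the dual statement, define the transposed model on $W^*$ by
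$$
M^\top_{ab}=\gamma_a\gamma_b^{-1}(M_{ba})^t,\qquad\gamma_{b+1}/\gamma_b=[d-1-b]/[b+1],
$$
in the original basis of $V$. Then $\sL(s)^\top=\sL(s)$, and transposition reverses the order of a product. So $\sL^{(j+1)}(s)^\top$ is a subquotient of $\sL(q^{j-1}s)\otimes\cdots\otimes\sL(s)$. It is therefore multiplicative with amplitude (\ref{rj}), and Lemma \ref{row} applies to it.

It follows that the wave functions of the transposed product are those in (\ref{basis}) with the order of the labels $1,\dots,\ell$ reversed. Divide them by $\prod_i(r_1\cdots r_\ell)(z_i)$, substitute $z_i\mapsto z_i^{-1}$, and divide by $\prod_i z_i$. The substitution reverses the order of the shuffle product. The result has the form (\ref{basis}) again, with $(\alpha_i,\beta_i)$ replaced by $(\beta_i^{-1},\alpha_i^{-1})$. These functions are independent by the second condition in (\ref{gp}). Hence $\la o|$ generates $W^*$. \qed

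\subsection{Proof of the main theorem}\label{s52}

We first construct a model for each admissible pair $(\lambda,r)$. Let $r$ satisfy (\ref{orbit}) and have no pole at an $N$th root of unity. By (\ref{orbit}), $r$ is finite and non-zero at $0$ and $\infty$, and it has as many zeros as poles in each complete string. In particular it has no zero at an $N$th root of unity.

If $r$ is not constant, choose a zero $\alpha$ and a pole $\beta=\omega^j\alpha$ with $j\ge1$ as small as possible, so that $j\le N-1$. Give this pair the last label, divide $r$ by $(z-\alpha)/(z-\beta)$, and repeat. We obtain
$$
r(z)=\zeta\prod_{i=1}^\ell q^{j_i}\frac{z-\alpha_i}{z-\beta_i},\qquad\beta_i=\omega^{j_i}\alpha_i .
$$
Minimality at each step gives (\ref{gp}), and (\ref{orbit}) at $z=\infty$ gives $(\zeta q^{j_1+\cdots+j_\ell})^N=1$. Choose $s_i$ with $q/s_i^2=\beta_i$, and choose $\kappa$ so that the vacuum weight of (\ref{prod}) is $\lambda$. Call this model $M[\lambda,r]$. It is multiplicative with amplitude $r$, it is irreducible by Proposition \ref{prodirr}, and it satisfies (ii).

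Now let $M$ be irreducible and non-resonant, and let it satisfy (i). By Propositions \ref{local}, \ref{mult} and \ref{string}, $M$ is multiplicative and its amplitude satisfies (\ref{orbit}). Neither property is affected by the twist in Proposition \ref{local}. By Proposition \ref{unique}, the normal forms of $M$ and $M[\lambda,r]$ are isomorphic. The isomorphism preserves the charge, so it commutes with $\rho^{\hat c}$, and $M\cong M[\lambda,r]$.

This proves (i)$\Rightarrow$(iii), and shows that $M\mapsto(\lambda,r)$ is injective. The construction above shows that it is surjective. The formulas for $\dim W$ and $\tau_L$ follow from (\ref{prod}). Theorem \ref{main} is proved. \qed

\noindent{\bf Remark.} The hypothesis (i) involves two generators, the sectors $S^z\equiv0$, and lengths divisible by $2N$. The conclusion holds in all sectors and for all lengths. In particular, the transfer matrices of any two models satisfying (i) commute with each other and with $\st(s)$.

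\medskip
The theorem extends to reducible models.

\begin{cor}
Let $M$ be a vertex model with a filtration by graded invariant subspaces, whose successive quotients $M^{(1)},\dots,M^{(k)}$ are irreducible and, after a shift of the charge, non-resonant. Then $M$ satisfies {\rm(i)} if and only if every $M^{(i)}$ is of the form $(\ref{prod})$, with parameters as in Theorem \ref{main}. In that case $\tau_L$ is a sum of $k$ products of fusion operators, each with its factor $\kappa^L\zeta^{\hat m}$.
\end{cor}
\pf We have $\tau_L=\sum_i\tau_L^{(i)}$, so sufficiency is clear. For necessity, put each $M^{(i)}$ in normal form, and fix $i$. By the density theorem, some element of $\cF$ acts as $1$ in every twist of $M^{(i)}$, and as $0$ in every twist of those summands which are not isomorphic to a twist of $M^{(i)}$. Its component $\varepsilon\in\cF_0$ has the same property.

For the latter summands, $P(\varepsilon)$ and $Q(\varepsilon)$ are $O(\xi)$, so $P(\varepsilon^{N+1})=Q(\varepsilon^{N+1})=0$. The remaining summands are twists of $M^{(i)}$, and have the same traces as $M^{(i)}$ on $\cF_0$. Hence (\ref{trace}) holds for $M^{(i)}$ alone on $\cF_0\,\varepsilon^{N+1}$.

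In the proof of Proposition \ref{local} we may replace each $u'$ and $u_i'$ by its product with $\varepsilon^{N+1}$, which does not change its image under $M^{(i)}$. So that proposition holds for $M^{(i)}$. The proof of the theorem uses (i) for $M^{(i)}$ only through that proposition. \qed

\section{Concluding Remarks}\label{s6}

We have shown that the root-of-unity symmetry of the XXZ chain singles out its fusion hierarchy among all non-resonant ice-type vertex models. The two steps of Proposition \ref{local} play different roles. The first-order relations make the model diagonal on Bethe wave functions. The relation for the $N$th divided power then forces each zero of the amplitude to lie in the same complete string as a pole, and this quantizes the auxiliary spins. For example, a non-resonant irreducible model with amplitude proportional to $(z-\alpha)/(z-\beta)$ can have the symmetry only if $\alpha^N=\beta^N$.

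Two cases are not covered. We assumed $N\ge3$, because the operator (\ref{J}) is not available for $\omega=-1$. We also assumed (R1) and (R2). Among the fusion operators these exclude only the finitely many spectral parameters with $(q/s^2)^N=1$, which include the point where $\st^{(d)}(s)$ is proportional to the shift operator. We do not know whether, for $N\ge3$, there are resonant symmetric models which do not come from fusion.

It would be interesting to find the corresponding statement for the higher-rank symmetries of \cite{KM}. The argument of section \ref{s3} uses only the coproduct of a single divided power, so we expect the main work there to lie in the analogue of section \ref{s4}.

\end{document}
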